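\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Head}[1]{\par\medskip\noindent\refstepcounter{num}\textbf{#1~\thenum.}~}
\newcommand{\Proof}{\par\smallskip\noindent\textbf{Proof.~}}
\newcommand{\nx}{{\mathfrak n}}
\newcommand{\mx}{{\mathfrak m}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Oc}{{\cal O}}
\newcommand{\Kc}{{\cal K}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\VDp}{V_{D,\varphi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Finite generation of the algebras of coadjoint invariants on the basic varieties of the unitriangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

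\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic zero, the algebra of invariants of the coadjoint action of the unitriangular group on any basic cone, basic cell or basic variety is finitely generated and has rational singularities. In every characteristic, we give determinantal generators of the field of invariants and construct a cross-section on an explicit open subset. We also disprove Panov's conjecture that the invariants of a regular factor are generated by the highest coefficients of extremal minors.
\end{abstract}

\section{Introduction}

Kirillov's orbit method \cite{K} reduces the representation theory of the unitriangular group $N=\mathrm{UT}(n,K)$ to the study of its orbits in the dual space $\nx^*$ of its Lie algebra. No classification of these orbits is known for general $n$. C.~Andr\'e \cite{A1,A2} replaced them by a coarser partition of $\nx^*$ into basic varieties $\VDp$, indexed by a basic set of roots $D$ and a map $\varphi:D\to K^*$. The union of these varieties over all $\varphi$ is the basic cell $V_D^\circ$, and its closure is the basic cone $V_D$. Among the basic cones are the dual spaces of the regular factors $\nx/\mx$, where $\mx$ is an ideal spanned by root vectors.

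A.~N.~Panov \cite{P3} attached to $D$ a larger set of roots $C(D)$. He proved that, in characteristic zero, the field $K(V_D)^N$ is purely transcendental of degree $|C(D)|$. His generators are rational functions defined by a recursion. For regular factors, he had earlier found generators of this field among the highest coefficients of the so-called extremal minors of the characteristic matrix \cite{P1,P2}. He conjectured that the highest coefficients of all extremal minors generate the \emph{algebra} of invariants \cite[Conjecture 2.6]{P2}.

The conjecture would imply that this algebra is finitely generated, which is not automatic for a unipotent group \cite{Na}. For $\nx$ itself, the algebra is polynomial \cite{K}. For nilradicals of parabolic subalgebras, finite generation is due to A.~Joseph \cite{J}, and rationality of singularities to D.~I.~Panyushev \cite{Pan}. We know of no such result for general regular factors or basic varieties.

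In this paper, we pass from the field to the algebra. We prove that, in characteristic zero, the algebras $K[V_D]^N$, $K[V_D^\circ]^N$ and $K[\VDp]^N$ are finitely generated and have rational singularities, for every $D$ (see Theorem \ref{main}). In particular, the center of the enveloping algebra of any regular factor is finitely generated (see Corollary \ref{center}). The generators proposed in \cite{P2}, however, do not suffice: the conjecture fails for $n=9$ (see Example \ref{counter}).

Two intermediate results hold in any characteristic. First, the field of invariants is freely generated by the lowest terms of $|C(D)|$ explicit minors of $1+X$ (see Theorems \ref{field} and \ref{field2}). This extends the main theorems of \cite{P3} to all fields, and the formulas of \cite{P2} to all basic cones. Second, the orbits on which one explicit invariant $\Phi$ is nonzero have a smooth affine cross-section (see Theorem \ref{section}).

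The set $C(D)$ and the link with Schubert varieties come from \cite{P3}, and the choice of minors comes from \cite{P1,P2}. To control the invariants along the divisor $\Phi=0$, we use the second term in the expansion of the standard Poisson structure of the flag variety at the origin. It has a triangular form similar to the one in \cite{GY}. The last step uses the theorem of Birkar, Cascini, Hacon and McKernan \cite{BCHM}, through a volume form with poles on the boundary. This point of view is taken from the geometry of cluster varieties \cite{GHK,EFMS}.

The last step is not constructive and gives no list of generators. In positive characteristic, we prove finite generation only after inverting $\Phi$.

\section{Basic cones and lowest terms of minors}

Let $K$ be an algebraically closed field, of arbitrary characteristic until Section \ref{alg}. Invariants of the algebraic group $N$ commute with extension of scalars, so the statements about them below hold over non-closed fields as well.

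Let $B\supset N$ be the upper triangular subgroup of $\GL(n)$, and $N_-$ the lower unitriangular one. We identify $\nx^*=\mathfrak{gl}(n)/\mathrm{Lie}\,B$ with the space of strictly lower triangular matrices $X=(x_{ij})$, and write the coadjoint action as $\gamma\cdot X$. Let $e_i$ be the standard basis vectors and $e_{ij}$ the matrix units. Let $E_v$ be the span of $e_1,\ldots,e_v$ over the ring in use.

Put $[v]=\{1,\ldots,v\}$. Let $1_I\in\mathbb Z^n$ be the indicator of a set $I$, and $\omega_v=1_{[v]}$. The weight of $x_{ij}$ is the root $(i,j)$, regarded as the vector $1_{\{i\}}-1_{\{j\}}$. The standard scalar product is denoted by $\langle\ ,\ \rangle$.

A \emph{basic subset} $D$ is a set of roots $(s,t)$, $s>t$, in distinct rows and distinct columns. The variety $\VDp$ is the two-sided $N\times N$-orbit of $\sum\varphi(\xi)e_\xi$, and $V_D^\circ$ is its $B\times B$-orbit. We write $V=V_D$.

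Put $h(t)=s$ if $(s,t)\in D$, and $h(t)=t$ if column $t$ contains no root of $D$. A matrix $X$ lies in $V_D^\circ$ if and only if, for all $t\leq v$, its submatrix in the rows $>v$ and the columns $\leq t$ has rank $|\{j\leq t:h(j)>v\}|$. Equivalently, for all $t$,
\begin{equation}\label{cell}
Xe_t\in E_{h(t)}+XE_{t-1},\qquad Xe_t\notin E_{h(t)-1}+XE_{t-1}\ \mbox{ if } h(t)>t.
\end{equation}
Thus, given the previous columns, the $t$th column runs through a dense open subset of the space $(E_{h(t)}+XE_{t-1})/E_t$, whose dimension is constant. In particular, $V_D^\circ$ is smooth and irreducible. Column reduction gives vectors $k_t\in e_t+E_{t-1}$, regular on $V_D^\circ$, such that $Xk_t\in E_{h(t)}$ and, if $h(t)>t$, the $h(t)$th coordinate of $Xk_t$ is invertible.

Define the permutation $w=w_D$ as follows. If $h(t)>t$, then $w(t)=h(t)$. Otherwise, $w(t)$ is the greatest element of $[t]\setminus w[t-1]$. It has the property
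\begin{equation}\label{stack}
v<s,\quad w^{-1}(v)<w^{-1}(s)\quad\Longrightarrow\quad w^{-1}(v)<s.
\end{equation}
Indeed, if $j=w^{-1}(v)\geq s$, then $s$ would have been preferred to $v$ as the value $w(j)$.

We construct permutations $u_0=\mathrm{id},u_1,\ldots,u_n$. To obtain $u_t$, start with $u=u_{t-1}$, run through $p=n,n-1,\ldots,t+1$, and exchange the values of $u$ at the places $t$ and $p$ whenever $u(t)<u(p)\leq w(t)$. Let $m_1>\cdots>m_{r_t}$ be the places where an exchange occurs. Put $m_0=t$ and $a_t=u_{t-1}(t)$. Induction on $t$ shows that:
\begin{itemize}
\item $a_t\leq w(t)$, and $u_t(j)=w(j)$ for $j\leq t$;
\item for $p>t$, we have $u_t(p)\leq t$ if $p\in h[t]$, and $u_t(p)=p$ otherwise.
\end{itemize}
Let $C(D)$ be the set of all roots $(m_i,t)$, $i\geq1$, and $c=|C(D)|$. It contains $D$. We write $\xi'\succ\xi$ if $\xi'$ appears earlier than $\xi$. The places $(p,t)$ with $u_{t-1}(p)>w(t)$ are those marked by ``$\bullet$'' in \cite{P3}. So this is the rule by which $w_D$ is factored into reflections there, and $C(D)$ is the same set.

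For $0\leq v,t\leq n$, put
$$J_{v,t}=\{j\leq t:w(j)>v\},\quad H_{v,t}=J_{v,t}\sqcup\{p:u_t(p)\leq v\},\quad I_{v,t}=H_{v,t}\setminus[v].$$
Since $H_{v,t}\supset[v]\cup[t]$, we have $|I_{v,t}|=|J_{v,t}|$. For a matrix $g$ with columns $g_j$, let $G_t$ be the span of $g_1,\ldots,g_t$, and let
$$\sigma_{v,t}(g)=e_1\wedge\cdots\wedge e_v\wedge\bigwedge_{j\in J_{v,t}}g_j.$$
The coordinate of $\sigma_{v,t}$ with index $H_{v,t}$ is the minor $\Delta_{v,t}$ of $g$ with rows $I_{v,t}$ and columns $J_{v,t}$.

Let $X$ be the generic point of $V$, and let $\Fb_t\subset\Fb=K(V)$ be the subfield generated by its first $t$ columns. Take $g=1+\eps X$ over $\Fb((\eps))$. Let $\sigma^0_{v,t}$ be the lowest nonzero coefficient of $\sigma_{v,t}(g)$ as a polynomial in $\eps$. Let $F_{v,t}\in K[V]$ be its coordinate with index $H_{v,t}$.

Let $S_{v,t}\subset\Fb^n$ be the space of constant terms of those vectors of $E_v+G_t$ that have no pole at $\eps=0$. The \emph{pivots} of a subspace are the places of the last nonzero coordinates of its vectors.

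\Head{Proposition}\label{generic}
1) The vector $\sigma_{v,t}(g)$ is nonzero and represents the subspace $E_v+G_t$. Hence $\sigma^0_{v,t}$ represents $S_{v,t}$.

2) The set of pivots of $S_{v,t}$ is $H_{v,t}$. Hence $F_{v,t}$ is the lowest nonzero homogeneous component of the function $\Delta_{v,t}(1+X)$ on $V$.

3) The field $\Fb_t$ is freely generated over $\Fb_{t-1}$ by elements $y_{pt}$, where $p>t$ and $u_{t-1}(p)\leq w(t)$, such that
$$F_{v,t}=\pm y_{m_it}F_{v,t-1}\quad\mbox{if}\quad u_{t-1}(m_{i-1})\leq v<u_{t-1}(m_i).$$
For all other $v$, we have $F_{v,t}=\pm F_{v,t-1}$.

\Proof We use induction on $t$; the case $t=0$ is clear. Write $S_v=S_{v,t-1}$, $u=u_{t-1}$ and $a=a_t$. The spaces $S_v$ increase with $v$ and contain $E_{t-1}$. By 2), there are vectors $b_p\in e_p+E_{p-1}$, $p\geq t$, defined over $\Fb_{t-1}$, such that $b_t=e_t$ and
$$S_v=E_{t-1}+\mathrm{span}\{b_p:u(p)\leq v\}.$$

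We claim that
\begin{equation}\label{const}
E_{w(t)}+G_{t-1}=E_{h(t)}+G_{t-1}=E_{h(t)}+XE_{t-1}.
\end{equation}
The second equality holds because $h(t)\geq t$. In the first one, if $w(t)\neq h(t)$, then $w(t)<h(t)=t$ and all numbers from $w(t)+1$ to $t$ lie in $w[t-1]$. By 1), both spaces then have dimension $|[t]\cup w[t-1]|$. This proves (\ref{const}). By (\ref{cell}), $g_t$ lies in this space. Now consider three cases.

{\bf a)} $v\geq w(t)$. The space $E_v+G_t$, the vector $\sigma_{v,t}$ and the set $H_{v,t}$ are the same as for $t-1$.

{\bf b)} $v<a$. Here $e_t\notin S_v$. Hence $\sigma^0_{v,t}=\sigma^0_{v,t-1}\wedge e_t$, and the new pivot is $t$. Also $H_{v,t}=H_{v,t-1}\cup\{t\}$.

{\bf c)} $a\leq v<w(t)$. Since $e_t\in S_a$, the space $E_a+G_{t-1}$ contains a vector $q=e_t+\eps q_1+\cdots$ with coefficients in $\Fb_{t-1}$. By (\ref{const}), the vector $y=Xe_t-q_1$ lies in $S_{w(t)}$. Write $y\equiv\sum y_{pt}b_p$ modulo $E_t$. The $y_{pt}$ are affine coordinates on the space in which the $t$th column varies, so they freely generate $\Fb_t$ over $\Fb_{t-1}$. (They are defined in this way even when the range of $v$ is empty.)

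We have $\sigma_{v,t}=\sigma_{v,t-1}\wedge(g_t-q)$, and therefore $\sigma^0_{v,t}=\sigma^0_{v,t-1}\wedge y\neq0$. The new pivot is the greatest $p$ with $v<u(p)\leq w(t)$. This is the place $m_i$ with $u(m_{i-1})\leq v<u(m_i)$. For this place, $H_{v,t}=H_{v,t-1}\cup\{m_i\}$ and $F_{v,t}=\pm y_{m_it}F_{v,t-1}$. $\Box$

\medskip
Let $\Xc$ be the closure of $BwB$ in $\GL(n)$. The following fact appears in \cite{P3} for characteristic zero.

\Head{Corollary}\label{schub} We have $1+V=N_-\cap\Xc$. In particular, $V$ is normal.

\Proof By 1), $\dim(E_v+G_t)=|[v]\cup w[t]|$ for all $v,t$. This means that $1+\eps X\in BwB$. As $V$ is a cone, $1+V\subset\Xc$. Conversely, if a lower unitriangular matrix $1+X$ lies in $BwB$, then $X$ satisfies the rank conditions defining $V_D^\circ$. Such matrices are dense in $N_-\cap\Xc$. Thus $V$ is an open subset of a Schubert variety, and Schubert varieties are normal \cite[Theorem 3.2.2]{BK}. $\Box$

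\medskip
For $g\in BwB$, a column $g_j$ with $w(j)\leq v$ lies in $E_v+G_{j-1}$. Hence
\begin{equation}\label{cov}
\sigma_{v,t}(\gamma gb)=\gamma\,\sigma_{v,t}(g)\prod_{j\in J_{v,t}}b_{jj}\qquad(g\in\Xc,\ \gamma\in N,\ b\in B).
\end{equation}

Let $\Lambda$ be a commutative $K$-algebra and $\Oc=\Lambda[[\eps]]$. We call the elements of $V(\Oc)$ \emph{arcs}. For an arc $x$ and $\gamma\in N(\Oc)$, define a strictly lower triangular matrix $\gamma*x$ by
\begin{equation}\label{star}
\gamma(1+\eps x)=(1+\eps(\gamma*x))\,b,\qquad b\in B(\Oc).
\end{equation}
By Corollary \ref{schub} and the homogeneity of $V$, this is an action of $N(\Oc)$ on $V(\Oc)$. We have $b(0)=\gamma(0)$ and $(\gamma*x)(0)=\gamma(0)\cdot x(0)$.

\Head{Lemma}\label{inv} We have $\sigma^0_{v,t}(\gamma\cdot X)=\gamma\,\sigma^0_{v,t}(X)$ for $\gamma\in N$. Each $F_{v,t}$ is an invariant of weight $1_{I_{v,t}}-1_{J_{v,t}}$.

\Proof Let $d$ be the degree of $\sigma^0_{v,t}$. For any arc $x$,
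$$\sigma_{v,t}(1+\eps x)=\eps^d\sigma^0_{v,t}(x(0))+O(\eps^{d+1}).$$
Apply $\sigma_{v,t}$ to (\ref{star}), use (\ref{cov}), and compare the coefficients of $\eps^d$. This gives the first statement. The second follows, because $N$ preserves the Pl\"ucker coordinate of a subspace indexed by its pivots. $\Box$

\section{Fields of invariants}

For $\xi=(m,t)\in C(D)$, take $v=u_{t-1}(m)-1$ and put
$$F_\xi=F_{v,t},\qquad y_\xi=F_{v,t}/F_{v,t-1}=\pm y_{mt}.$$
The invariant $y_\xi$ has weight $\xi$. By Proposition \ref{generic}, every $F_{v,t}$ is, up to sign, a product of some $y_{\xi'}$ from the first $t$ columns. Also, $F_\xi/y_\xi$ involves only earlier columns. So the $F_\xi$ and the $y_\xi$ generate the same multiplicative group, up to signs.

\Head{Theorem}\label{field} In any characteristic, the polynomials $F_\xi$, $\xi\in C(D)$, are algebraically independent and generate the field $K(V_D)^N$. For a general $X\in V$, both the orbit $N\cdot X$ and the space $\nx\cdot X$ have dimension $\dim V-c$.

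\Proof Let $Q_t=\{p>t:u_{t-1}(p)<a_t\}$ and $d=\sum|Q_t|$.

{\bf 1)} We show that $\dim V=2d+c$. Let $n_t$ be the number of places $p>t$ with $a_t<u_{t-1}(p)\leq w(t)$. By Proposition \ref{generic}, $\dim V=d+\sum n_t$.

Let $\iota_t$ be the number of inversions of $u_t$ among the places $>t$. Discarding the place $t$ removes $|Q_t|$ inversions of $u_{t-1}$. The $i$th exchange lowers the value at $m_i$ from $u_{t-1}(m_i)$ to $u_{t-1}(m_{i-1})$. Every place $p>t$ that carries an intermediate value is less than $m_i$, and gives one new inversion. Hence $\iota_t-\iota_{t-1}=n_t-r_t-|Q_t|$. Since $\iota_0=\iota_n=0$, we get $\sum n_t=c+d$.

{\bf 2)} We show that $\dim\nx\cdot X\geq2d$ for general $X$. This dimension is the rank of the Lie--Poisson bracket on $V$. In this bracket, $\{x_{qj},\cdot\}$ is, up to sign, the derivation defined by $e_{jq}\in\nx$.

The space $S=S_{a_t-1,t-1}$ has pivots $[t-1]\cup Q_t$. For $p\in Q_t$, take the vector of $S$ with coordinate $1$ at $p$ and $0$ at the other pivots. Let $\phi_{pt}\in\Fb_{t-1}$ be its $t$th coordinate. If $j<t$, then the matrices $1+se_{jq}$ fix $S$, since $S\supset E_{t-1}$. If $q\in Q_t$, then $1+se_{tq}$ adds $s\delta_{pq}$ to $\phi_{pt}$. By Lemma \ref{inv},
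$$\{\Fb_{t-1},\phi_{pt}\}=0,\qquad\{x_{qt},\phi_{pt}\}=\pm\delta_{pq}\quad(p,q\in Q_t).$$
Thus the $\phi_{pt}$ commute with each other, and their brackets with the $x_{qj}$, $q\in Q_j$, form an invertible triangular matrix. The matrix of brackets of these $2d$ functions is therefore nondegenerate.

{\bf 3)} By 1) and 2), $K(V)^N$ has transcendence degree at most $c$. The $c$ invariants $y_\xi$ belong to a system of free generators of $K(V)$. So the field they generate is algebraically closed in $K(V)$, and equals $K(V)^N$. The existence of $c$ independent invariants bounds the general orbit dimension by $2d$. $\Box$

\medskip
For $\xi\in D$, the polynomial $F_\xi$ is a minor of $X$ itself, namely the minor used in \cite{A1,P3}. The cell $V_D^\circ$ is the subset of $V$ where these $|D|$ minors are nonzero, and the $\VDp$ are their level sets.

The weights of these minors are unitriangular combinations of the roots of $D$, so they form part of a basis of $\mathbb Z^n$. Hence there is a diagonal torus $T'$ of dimension $|D|$ such that the action map $T'\times\VDp\to V_D^\circ$ is an isomorphism. Since $T'$ normalizes $N$,
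\begin{equation}\label{prod}
K[V]^N[F_\xi^{-1}:\xi\in D]=K[V_D^\circ]^N\cong K[T']\otimes K[\VDp]^N.
\end{equation}
A rational invariant of a unipotent group on an affine variety is a ratio of regular invariants. So Theorem \ref{field} and (\ref{prod}) give the following.

\Head{Theorem}\label{field2} In any characteristic, and for every $\varphi$, the field $K(\VDp)^N$ is freely generated by the restrictions of $F_\xi$, $\xi\in C(D)\setminus D$. $\Box$

\section{A second bracket on the invariants}

Let $L_{ij}$ and $R_{ij}$ be the vector fields on $\GL(n)$ with values $e_{ij}g$ and $ge_{ij}$ at $g$. Put
$$\beta(f,f')=\sum_{i<j}\big(L_{ij}f\cdot L_{ji}f'-R_{ij}f\cdot R_{ji}f'\big).$$
The skew-symmetrization of $\beta$ is the standard Poisson bracket on $\GL(n)$. The identity $\sum_{i,j}L_{ij}\otimes L_{ji}=\sum_{i,j}R_{ij}\otimes R_{ji}$ gives
\begin{equation}\label{sym}
\beta(f,f')+\beta(f',f)=-\sum_i\big(L_{ii}f\cdot L_{ii}f'-R_{ii}f\cdot R_{ii}f'\big).
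\end{equation}
For $i\leq j$, the fields $L_{ij}$ and $R_{ij}$ are tangent to $\Xc$. Therefore $\beta(f,f')$ vanishes on $\Xc$ if $f$ does and, by (\ref{sym}), also if $f'$ does. So $\beta$ restricts to $\Xc$ as a biderivation, that is, a derivation in each argument.

We regard functions on $V$ as right $B$-invariant functions on the open subset $(1+V)B$ of $\Xc$. We obtain a biderivation $\beta=\sum_{i<j}L_{ij}\otimes L_{ji}$ of $K[V]$, where now the $L_{ij}$ are polynomial vector fields on $\nx^*\cong N_-B/B$. For $i<j$:
\begin{itemize}
\item $L_{ij}$ is the coadjoint field of $e_{ij}$ plus terms that raise the degree;
\item $L_{ji}$ is $\partial/\partial x_{ji}$ plus terms that do not lower the degree.
\end{itemize}
For $\eta\in\mathbb Z^n$, the field $L_\eta=\sum\eta_iL_{ii}$ multiplies a weight vector $f$ by $\langle\wt f,\eta\rangle$.

Since $V$ is a cone, $\beta=\beta_{-1}+\beta_0+\cdots$, where $\beta_r$ is a homogeneous biderivation of $K[V]$ of degree $r$. The term $\beta_{-1}(f,f')$ vanishes if $f$ is invariant. It is skew-symmetric by (\ref{sym}), so it also vanishes if $f'$ is invariant. Our second bracket is $\beta_0$.

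Put $[f,f']=\beta_0(f,f')/ff'$. This expression turns products in either argument into sums. For weight vectors, (\ref{sym}) gives
\begin{equation}\label{sym0}
[f,f']+[f',f]=-\langle\wt f,\wt f'\rangle.
\end{equation}

\Head{Lemma}\label{bracket} If $t_1\leq t_2$, then $[F_{v_1,t_1},F_{v_2,t_2}]=\langle\wt F_{v_1,t_1},\omega_{v_2}\rangle$.

\Proof We replace the double index $(v_i,t_i)$ by $i$. We compute at $g=1+\eps X$ with $X$ generic. Let $\lambda(f,f')$ be the value of $\beta(f,f')/ff'$ at $\eps=0$.

For each minor $\Delta=\Delta_{v,t}$, the space of column vectors is the direct sum of $E_v$, the span of $\{g_j:j\in J\}$, and the span of $\{e_p:p\notin H\}$. Let $\Pi$ and $P$ be the projectors onto the first and second summands. Then:
\begin{itemize}
\item $L_{ij}\Delta/\Delta=P_{ji}$, by differentiating the determinant;
\item $\Pi$ is upper triangular with diagonal $\omega_v$;
\item $\hat P=P+\Pi$ projects onto $E_v+G_t$. By Proposition \ref{generic}, it has no pole at $\eps=0$, and its value there is upper triangular with diagonal $1_H$.
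\end{itemize}
By (\ref{cov}), $R_{ij}\Delta_1=0$ on $\Xc$ for $i<j$. Hence
\begin{equation}\label{trace}
\frac{\beta(\Delta_1,\Delta_2)}{\Delta_1\Delta_2}=\sum_{i<j}(\hat P_1)_{ji}(\hat P_2-\Pi_2)_{ij}
=-\tr(\Pi_2\hat P_1)+|H_1\cap[v_2]|+O(\eps).
\end{equation}

The projector $\Pi_2$ preserves $E_{v_1}$. It also preserves $G_{t_1}$. Indeed, let $j\leq t_1\leq t_2$. Either $j\in J_2$ and $\Pi_2g_j=0$, or $g_j$ is a combination of a vector of $E_{v_2}$ and the columns $g_i$ with $i\in J_2$, $i<j$. Therefore
$$\tr(\Pi_2\hat P_1)=\dim\big((E_{v_1}+G_{t_1})\cap E_{v_2}\big)=\big|([v_1]\sqcup wJ_1)\cap[v_2]\big|,$$
and
\begin{equation}\label{lam}
\lambda(\Delta_1,\Delta_2)=|I_1\cap[v_2]|-|wJ_1\cap[v_2]|.
\end{equation}

Let $p_j=\Delta_{0,j}$ be the leading principal minors. For them $\Pi=0$, so (\ref{trace}) gives $\lambda(\Delta,p_j)=0$ for all our minors $\Delta$ and all $j$. For $j\leq t_2$, formula (\ref{lam}) gives
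$$\lambda(p_j/p_{j-1},\Delta_2)=|\{j\}\cap[v_2]|-|\{w(j)\}\cap[v_2]|.$$
By (\ref{cov}), the right $B$-invariant extension of $\Delta(1+X)$ is $\tilde\Delta=\Delta\prod_{j\in J}p_{j-1}/p_j$. Combining these formulas, we get
$$\lambda(\tilde\Delta_1,\tilde\Delta_2)=|I_1\cap[v_2]|-|J_1\cap[v_2]|=\langle\wt F_1,\omega_{v_2}\rangle.$$

Finally, $\Delta_i(1+X)$ is $F_i$ plus terms of higher degree, and $\beta_{-1}$ vanishes when either argument is $F_i$. So $\beta(\tilde\Delta_1,\tilde\Delta_2)$ equals $\beta_0(F_1,F_2)$ plus terms of higher degree. Thus $\lambda(\tilde\Delta_1,\tilde\Delta_2)=[F_1,F_2]$. $\Box$

\medskip
Define the invariant
$$\Phi=\prod_{v=1}^{n-1}F_{v,n}.$$
Here $F_{v,n}$ is the lowest term of the minor of $1+X$ with rows $v+1,\ldots,n$ and columns $w^{-1}(v+1),\ldots,w^{-1}(n)$.

\Head{Proposition}\label{triang}
1) The matrix $([y_{\xi'},y_\xi])$ is constant and triangular, with $-1$ on the diagonal. In particular, $\beta_0$ preserves $K(V)^N$.

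2) There are $\eta,\eta'\in\mathbb Z^n$ such that $\beta_0(f,\Phi)=\Phi L_\eta f$ and $\beta_0(\Phi,f)=\Phi L_{\eta'}f$ for all $f\in K(V)^N$.

\Proof 1) All entries are constant by Lemma \ref{bracket} and (\ref{sym0}). Let $\xi=(m,t)$ and $y_\xi=F_{v,t}/F_{v,t-1}$. If $\xi'$ lies in an earlier column, then
$$[y_{\xi'},y_\xi]=\langle\xi',\omega_v\rangle-\langle\xi',\omega_v\rangle=0.$$
Let $\xi'=(m',t)$. The case just treated gives $[F_{v,t-1},y_{\xi'}]=0$. So, by (\ref{sym0}), $[y_{\xi'},F_{v,t-1}]=-\langle\xi',\wt F_{v,t-1}\rangle$. Hence
$$[y_{\xi'},y_\xi]=\langle\xi',\omega_v+\wt F_{v,t-1}\rangle=\langle\xi',1_{\{p\,:\,u_{t-1}(p)\leq v\}}\rangle.$$
Since $v=u_{t-1}(m)-1\geq a_t$, this is $0$ for $\xi'\succ\xi$ and $-1$ for $\xi'=\xi$.

2) Take $\eta=\sum_{v<n}\omega_v$ and $\eta'=-\eta-\wt\Phi$. Both sides of each identity are derivations in $f$. They agree on the generators $F_\xi$ by Lemma \ref{bracket} and (\ref{sym0}). $\Box$

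\section{Arcs and a cross-section}

Let $V^*\subset V$ be the affine open subset $\Phi\neq0$. Let $\Oc=\Lambda[[\eps]]$ as above, and $\Kc=\Lambda((\eps))$. Fix an arc $x\in V^*(\Oc)$ and put $g=1+\eps x$. In this section, $E_r$ and $G_r$ are $\Kc$-modules, and $E_r^\Oc$ is the $\Oc$-span of $e_1,\ldots,e_r$.

The double coset $BwB$ is the open subset of $\Xc$ where all $\Delta_{v,n}$ are nonzero. These minors of $g$ are invertible in $\Kc$. Hence $g\in\theta\dot wB(\Kc)$ for some $\theta\in N(\Kc)$, where $\dot w$ is the permutation matrix of $w$. For $\Lambda=K$ and constant $x$, this shows that $V^*\subset V_D^\circ$. In particular, $V^*$ is smooth.

Call a vector \emph{$s$-admissible} if it lies in $(e_s+E_{s-1})\cap G_{w^{-1}(s)}$. The $s$th column $\theta_s$ of $\theta$ is $s$-admissible. The module $E_{s-1}\cap G_{w^{-1}(s)}$ is spanned by the $\theta_v$ with $v<s$ and $w^{-1}(v)<w^{-1}(s)$. Therefore any choice of admissible columns can serve as $\theta$. Moreover, by (\ref{stack}),
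\begin{equation}\label{amb}
E_{s-1}\cap G_{w^{-1}(s)}\subset G_{s-1}.
\end{equation}
Put $J_r=\{j\leq r:h(j)>r\}$.

\Head{Lemma}\label{normal} There is a unique family of elements $z_{js}\in\eps^{-1}\Lambda[\eps^{-1}]$, where $1\leq s\leq n$ and $j\in J_{s-1}$, with the following property. For some vectors $e'_s\in e_s+E_{s-1}^\Oc$, each vector $e'_s+\sum_jz_{js}e'_j$ is $s$-admissible.

\Proof Consider the column reduction vectors $k_j$ for $x$. The vectors $gk_j=k_j+\eps xk_j$, $j\leq r$, form a basis of $G_r$. Each $gk_j$ lies in $E^\Oc_{h(j)}$ and is congruent to $k_j$ modulo $\eps$. If $h(j)>j$, its $h(j)$th coordinate is $\eps$ times a unit of $\Oc$.

It follows that $E_r\cap G_r$ is spanned by the $gk_j$ with $j\in[r]\setminus J_r$. These vectors, together with any $e'_j\in e_j+E^\Oc_{j-1}$ for $j\in J_r$, form a basis of $E_r^\Oc$, as one sees modulo $\eps$. Thus
\begin{equation}\label{split}
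E_r^\Oc=(E_r^\Oc\cap G_r)\oplus\bigoplus_{j\in J_r}\Oc e'_j,\qquad E_r=(E_r\cap G_r)\oplus\bigoplus_{j\in J_r}\Kc e'_j.
\end{equation}

\emph{Existence.} Suppose that $e'_1,\ldots,e'_{s-1}$ are chosen. It suffices to find an $s$-admissible vector in
$$e_s+E^\Oc_{s-1}+\sum_{j\in J_{s-1}}\Kc e'_j.$$
We then take for $z_{js}$ the polar parts of its coefficients, and put the rest into $e'_s$. Let $t=w^{-1}(s)$.

If $t\geq s$, take any $s$-admissible vector. By (\ref{split}), we can subtract from it a suitable element of $E_{s-1}\cap G_{s-1}$.

If $t<s$, then $s=h(t)$. Divide $gk_t$ by its $s$th coordinate. The result is $s$-admissible and lies in $e_s+E^\Oc_{s-1}+\eps^{-1}E_t^\Oc$. Modulo $\eps E^\Oc_{s-1}$, the module $E_t^\Oc$ is spanned by the $gk_j$ with $j\leq t$, $h(j)<s$, and the $e'_j$ with $j\leq t$, $h(j)\geq s$. The vectors of the first kind lie in $E_{s-1}\cap G_t$, so their multiples can be subtracted.

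\emph{Uniqueness.} Let $\tilde z_{js},\tilde e'_s$ be a second solution. We prove by induction on $s$ that $\tilde z_{js}=z_{js}$ and $\tilde e'_s-e'_s\in G_{s-1}$. By (\ref{amb}) and the induction hypothesis,
$$(\tilde e'_s-e'_s)+\sum_{j\in J_{s-1}}(\tilde z_{js}-z_{js})e'_j\in E_{s-1}\cap G_{s-1}.$$
The first summand lies in $E^\Oc_{s-1}$. So (\ref{split}) gives $\tilde z_{js}-z_{js}\in\Oc$, and these differences vanish. $\Box$

\medskip
Let $z\in N(\Kc)$ be the matrix with entries $z_{js}$ and zeros at the other places above the diagonal. Let $\gamma\in N(\Oc)$ have columns $e'_s$. Then $g\in\gamma z\dot wB(\Kc)$. The arc $x^\natural=\gamma^{-1}*x$ is characterized by the condition $1+\eps x^\natural\in z\dot wB(\Kc)$, so it depends only on $z$.

Replacing $x$ by $\gamma'*x$ replaces $G_r$ by $\gamma'G_r$, and does not change $z$. Hence $x^\natural$ depends only on the $N(\Oc)$-orbit of $x$. By uniqueness, it commutes with homomorphisms of $\Lambda$.

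We now compare these orbits with coadjoint orbits. Let $\Oc_m=K[\eps]/(\eps^{m+1})$. The jet space $V^*(\Oc_m)$ is a smooth affine variety, fibered over $V^*$ in affine spaces. Since $(1+\eps(\gamma*x))B=(1+\eps\gamma x\gamma^{-1})B$, the action $*$ descends to an action of the unipotent group $N(\Oc_m)$ on $V^*(\Oc_m)$.

\Head{Lemma}\label{rigid} For a general $X\in V^*$ and every $m$, the $N(\Oc_m)$-orbit of the constant jet $X$ consists of all jets with constant term in $N\cdot X$.

\Proof Let $T$ be the tangent space of $V$ at $X$. For a polynomial vector field $L$ with components $L^{(r)}$ of degree $r$, put $L^\eps=\sum\eps^rL^{(r)}$. This is $L$ written in the coordinates $x$ of the point $1+\eps x$.

Let $M\subset T[[\eps]]$ be the $K[[\eps]]$-submodule spanned by the vectors $L^\eps_{ij}(X)$, $i<j$. The image of the differential of the orbit map is $M$ modulo $\eps^{m+1}$. Modulo $\eps$, the module $M$ is $\nx\cdot X$.

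For $\xi\in C(D)$, extend $F_\xi$ to a polynomial on $\nx^*$ and consider the vector
$$\zeta_\xi=\sum_r\eps^r\beta_r(\cdot,F_\xi)(X)=\sum_{i<j}(L^\eps_{ji}F_\xi)(X)\,L^\eps_{ij}(X).$$
The first expression shows that $\zeta_\xi\in T[[\eps]]$, because $\beta_{-1}(\cdot,F_\xi)=0$. The second shows that $\eps\zeta_\xi\in M$.

By Theorem \ref{field}, the space $\nx\cdot X$ has codimension $c$ in $T$, and it is annihilated by all $dF_{\xi'}$. By Proposition \ref{triang}, the matrix $dF_{\xi'}(\zeta_\xi(0))=\beta_0(F_{\xi'},F_\xi)(X)$ is invertible. So $\nx\cdot X$ and the $\zeta_\xi(0)$ span $T$. By Nakayama's lemma, $T[[\eps]]/M$ is generated by the $c$ elements $\zeta_\xi$. Each of them is annihilated by $\eps$, so this quotient has dimension at most $c$.

Thus the orbit of $X$ has codimension at most $c$. It is closed, being an orbit of a unipotent group on an affine variety. It lies in the set of jets with constant term in $N\cdot X$, which is irreducible of codimension $c$. The two sets coincide. $\Box$

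\Head{Theorem}\label{section} In any characteristic, there is a smooth closed subvariety $\Sigma\subset V^*$ that meets every $N$-orbit of $V^*$ in exactly one point, and restriction is an isomorphism
$$K[V_D]^N[\Phi^{-1}]=K[V^*]^N\cong K[\Sigma].$$
In particular, this algebra is finitely generated.

\Proof Apply Lemma \ref{normal} to the universal arc, over $\Lambda=\bigcup_mK[V^*(\Oc_m)]$. We see that $x\mapsto x^\natural(0)$ is a morphism $V^*(\Oc_m)\to V^*$ for some $m$. It is constant on $N(\Oc_m)$-orbits.

Let $\rho:V^*\to V^*$ be its restriction to constant jets. By construction, $\rho(X)\in N\cdot X$. By Lemma \ref{rigid}, $\rho(\gamma\cdot X)=\rho(X)$ for general $X$, and hence for all $X$. So $\rho\circ\rho=\rho$.

Let $\Sigma$ be the fixed locus of $\rho$. It is closed and meets each orbit once. It is smooth, because a retract of a smooth variety inherits the infinitesimal lifting property. The map $f\mapsto f\circ\rho$ is inverse to the restriction $K[V^*]^N\to K[\Sigma]$. $\Box$

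\section{Algebras of invariants of the basic varieties}\label{alg}

From now on, $K$ has characteristic zero. We call a nontrivial integer-valued valuation $\nu$ of $K(y_1,\ldots,y_c)$ \emph{monomial} if its value on a Laurent polynomial is the minimum of its values on the monomials that occur. Such a valuation is a multiple of the valuation of a boundary divisor on a toric variety. The form
$$\Omega=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_c}{y_c}$$
has a pole along this divisor. We apply these notions to $K(V)^N=K(\Sigma)$ with the generators $y_\xi$.

\Head{Lemma}\label{mono}
1) The form $\Omega$ does not vanish along any divisor of $\Sigma$.

2) Let $Z$ be an irreducible component of the divisor $\Phi=0$ in $V$, and $\nu$ its valuation. The restriction of $\nu$ to $K(V)^N$ is monomial.

\Proof 1) The biderivation $\beta_0$ preserves $K[V^*]$ and $K(V)^N$, hence their intersection $K[\Sigma]$. So it is a regular bilinear form on the cotangent bundle of $\Sigma$, and induces one on the canonical bundle. The value of the latter on the pair $(\Omega,\Omega)$ is $\det([y_{\xi'},y_\xi])=\pm1$. This excludes zeros of $\Omega$.

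2) Since $V$ is normal, the local ring $\Oc_Z$ is a discrete valuation ring. Call a derivation $\delta$ \emph{tame} if $\nu(\delta f)\geq\nu(f)$ for all $f$ in its domain.

If $\delta$ preserves $\Oc_Z$ and $\delta\Phi/\Phi\in\Oc_Z$, then $\delta$ is tame. Indeed, let $\pi$ be a uniformizer. Then $\delta\Phi/\Phi\equiv\nu(\Phi)\,\delta\pi/\pi$ modulo $\Oc_Z$, and $\nu(\Phi)$ is a nonzero integer, so $\delta\pi/\pi\in\Oc_Z$. In particular, $L_\eta$ and $L_{\eta'}$ are tame.

Fix $\xi$ and put $f=y_\xi^{\nu(\Phi)}\Phi^{-\nu(y_\xi)}$. This invariant is a unit of $\Oc_Z$, so $\delta=\beta_0(\cdot,f)/f$ preserves $\Oc_Z$. By Proposition \ref{triang}, $\delta\Phi/\Phi=L_{\eta'}f/f\in\Oc_Z$. Hence $\delta$ is tame. On $K(V)^N$, the same proposition gives
$$\delta+\nu(y_\xi)L_\eta=\nu(\Phi)\,\frac{\beta_0(\cdot,y_\xi)}{y_\xi}=\nu(\Phi)\sum_{\xi'}[y_{\xi'},y_\xi]\,y_{\xi'}\frac{\partial}{\partial y_{\xi'}}.$$
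The matrix of coefficients is invertible. So all the derivations $y_{\xi'}\partial/\partial y_{\xi'}$ of $K(V)^N$ are tame.

Each term of a Laurent polynomial is obtained from it by applying a polynomial in these derivations. Hence no term has smaller valuation than the Laurent polynomial itself. Finally, the restriction of $\nu$ is nontrivial, as $\nu(\Phi)>0$. $\Box$

\medskip
We use the following results of birational geometry. Let $W$ be a smooth complex projective variety with canonical divisor $K_W$. Let $\Theta$ be a $\mathbb Q$-divisor with simple normal crossings support and coefficients in $(0,1)$.
\begin{itemize}
\item The algebra $\bigoplus_{m\geq0}H^0(W,\lfloor m(K_W+\Theta)\rfloor)$ is finitely generated \cite[Corollary 1.1.2]{BCHM}.
\item If $K_W+\Theta$ is big, the projective spectrum of this algebra is the log canonical model of $(W,\Theta)$ \cite[Corollary 1.1.1]{BCHM}. It underlies a Kawamata log terminal pair, and so has rational singularities \cite[3.51, 3.52, 5.22]{KM}.
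\end{itemize}

\Head{Lemma}\label{mmp} Let $\Sigma$ be a smooth complex affine variety of dimension $c$ with function field $\Cb(y_1,\ldots,y_c)$. Suppose that $\Omega$ does not vanish along any divisor of $\Sigma$. Let $\nu_1,\ldots,\nu_s$ be monomial valuations, and suppose that the algebra
$$A=\{f\in\Cb[\Sigma]:\nu_i(f)\geq0\mbox{ for all }i\}$$
has fraction field $\Cb(\Sigma)$. Then $A$ is finitely generated, and $\mathrm{Spec}\,A$ has rational singularities.

\Proof Remove the polar divisor of $\Omega$ from $\Sigma$, and add the valuations of its components to the list. This does not change $A$, and $\Sigma$ remains affine because it is smooth. Now $\Omega$ is regular and nowhere zero on $\Sigma$. Each $\nu_i$ corresponds to a divisor along which $\Omega$ has a pole, so $\nu_i$ has no center on $\Sigma$.

Take a projective closure of $\Sigma$, and blow up centers outside $\Sigma$ so as to extract these divisors and resolve the singularities. We obtain a smooth projective variety $W\supset\Sigma$. The complement of $\Sigma$ is a reduced simple normal crossings divisor $\partial$, and each $\nu_i$ corresponds to a component of $\partial$. There is an ample effective divisor $\Gamma$ with support exactly $\partial$: take a large multiple of the pullback of the hyperplane at infinity, minus a suitable exceptional divisor.

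Let $\partial'$ be the sum of the components of $\partial$ that do not correspond to any $\nu_i$. Then $A$ is the algebra of regular functions on $W\setminus\partial'$. The form $\Omega$ has at most simple poles. So $\mathrm{div}\,\Omega+\partial$ is effective and supported on $\partial'$.

Let $\Gamma'$ be $1/l$ times a general member of $|l\Gamma|$, with $l$ large. For small rational numbers $0<\delta'<\delta$, put
$$\Theta=\partial-\delta\Gamma+\delta'\partial'+\delta\Gamma'.$$
This divisor has simple normal crossings support and coefficients in $(0,1)$. Moreover,
$$K_W+\Theta\sim_{\mathbb Q}M:=\mathrm{div}\,\Omega+\partial+\delta'\partial',$$
and $M$ is effective with support exactly $\partial'$.

Hence the algebra $\mathcal R=\bigoplus_mH^0(W,mqM)$ is finitely generated for a sufficiently divisible $q$. The algebra $A$ is the degree zero part of the localization of $\mathcal R$ at the canonical section of $qM$. So $A$ is finitely generated, and $\mathrm{Spec}\,A$ is open in $\mathrm{Proj}\,\mathcal R$. The divisor $M$ is big because $A$ has fraction field $\Cb(W)$. Therefore the singularities are rational. $\Box$

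\Head{Theorem}\label{main} Let $K$ be a field of characteristic zero. For every basic subset $D$ and every $\varphi$, the algebras
$$K[V_D]^N,\qquad K[V_D^\circ]^N,\qquad K[\VDp]^N$$
are finitely generated, and their spectra have rational singularities. In particular, they are normal and Cohen--Macaulay.

\Proof By (\ref{prod}), it suffices to treat $K[V]^N$. This algebra is defined over $\mathbb Q$, so we may take $K=\Cb$.

The variety $V$ is normal. So a function on $V^*$ is regular on $V$ if and only if it has no pole along the components $Z$ of the divisor $\Phi=0$. By Theorem \ref{section},
$$K[V]^N=\{f\in K[\Sigma]:\nu_Z(f)\geq0\mbox{ for all }Z\}.$$
This algebra contains the $F_\xi$, so its fraction field is $K(\Sigma)$. The hypotheses of Lemma \ref{mmp} hold by Lemma \ref{mono}. $\Box$

\Head{Corollary}\label{center} Let $\mx\subset\nx$ be an ideal spanned by root vectors, over a field of characteristic zero. The Poisson center of $S(\nx/\mx)$ and the center of $U(\nx/\mx)$ are finitely generated Cohen--Macaulay algebras.

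\Proof The space $(\nx/\mx)^*$ is closed, irreducible and $B\times B$-stable, so it is a basic cone. The two centers are isomorphic because $\nx/\mx$ is nilpotent \cite[4.8.12]{Dix}. $\Box$

\section{Examples}

\Head{Example} Let $n=6$ and $D=\{(3,1),(5,2),(4,3),(6,4)\}$. The cone $V$ is given by the equations $x_{41}=x_{51}=x_{61}=x_{62}=x_{63}=0$. We have $w=(3,5,4,6,2,1)$ and $C(D)=D\cup\{(5,3),(6,5)\}$. Up to signs, the generators of the field of invariants are
$$F_{(3,1)}=x_{31},\quad F_{(5,2)}=x_{52},\quad F_{(6,4)}=x_{64},\quad F_{(4,3)}=x_{43}x_{52}-x_{42}x_{53},$$
$$F_{(5,3)}=x_{53}x_{31}+x_{52}x_{21},\qquad F_{(6,5)}=x_{64}(x_{43}x_{31}+x_{42}x_{21})+x_{65}F_{(5,3)}.$$
The irreducible factors of $\Phi$ are all of these except $F_{(5,3)}$. The polynomial $F'=x_{64}x_{42}+x_{65}x_{52}$ satisfies
$$F_{(5,3)}F'=F_{(5,2)}F_{(6,5)}-F_{(3,1)}F_{(4,3)}F_{(6,4)}.$$
So $F'$ is an invariant that is not a polynomial in the $F_\xi$. The relation also shows that the valuation of the divisor $F_{(5,3)}=0$ is not monomial. This is why the proof of Theorem \ref{main} needs the cross-section on all of $V^*$, and not only on the set where all $F_\xi$ are nonzero.

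\Head{Example}\label{counter} Let $n=9$ and $D=\{(7,1),(6,2),(5,3),(9,4),(8,5)\}$. The cone $V$ is given by the equations $x_{ij}=0$ for $i\geq8$, $j\leq3$. It is the dual space of a regular factor. We show that \emph{the algebra $K[V]^N$ is not generated by invariant highest coefficients of minors of the characteristic matrix $X-\lambda\cdot1$.} Thus Conjecture 2.6 of \cite{P2} is false.

Divide the indices into the blocks $\{1,2,3\}$, $\{4,5,6,7\}$, $\{8,9\}$. Let $Y$ (of size $4\times3$) and $Z$ (of size $2\times4$) be the two subdiagonal blocks of $X$. An element of $N$ with diagonal blocks $\gamma_0,\gamma_1,\gamma_2$ sends them to $\gamma_1Y\gamma_0^{-1}$ and $\gamma_2Z\gamma_1^{-1}$.

Let $Y'$ consist of the last two rows of $Y$. For a $2\times3$ matrix $M$, let $[ij]_M$ be its minor in the columns $i,j$. Put
$$f=[12]_{Y'}\,[13]_{ZY}-[13]_{Y'}\,[12]_{ZY}.$$
For both $Y'$ and $ZY$, an element of $N$ fixes $[12]$ and adds the same multiple of $[12]$ to $[13]$. So $f$ is an invariant. It equals $1$ when $Y$ has rows $(1,0,0)$, $(0,0,1)$, $(1,0,0)$, $(0,1,0)$ and $ZY$ consists of the first two of them. It has degree $6$ and weight
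$$\mu=(-2,-1,-1\mid0,0,1,1\mid1,1).$$

The highest coefficient of a minor with rows $I$ and columns $J$ is homogeneous of weight $1_I-1_J$. Suppose that $f$ is a polynomial in invariants of this kind. Then some nonzero product $f_1\cdots f_r$ of them has degree $6$ and weight $\mu$.

Let $\eta=(0,0,0\mid1,1,1,1\mid2,2)$. For the nonzero coordinates on $V$, the number $\langle\wt x_{ij},\eta\rangle$ is $1$ for the entries of $Y$ and $Z$, and $0$ for the others. Since $\langle\mu,\eta\rangle=6$, every $f_i$ is a polynomial in the entries of $Y$ and $Z$.

Hence $f_i$ is a highest weight vector for $\GL(3)\times\GL(4)\times\GL(2)$, and its weight $\kappa$ is nondecreasing within each block. These weights add up to $\mu$. So each of them satisfies
$$\kappa_2=\kappa_3,\qquad\kappa_4=\kappa_5,\qquad\kappa_6=\kappa_7,\qquad\kappa_8=\kappa_9.$$
The coordinates of $\kappa$ sum to zero, so $\kappa_1$ is even. But $\kappa_1\in\{0,\pm1\}$. Therefore $\kappa_1=0$ for every factor, which contradicts $\mu_1=-2$.

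\end{document}
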